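\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Short Proof of the Hyperbolicity Dichotomy for Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bar-Natan and Verberne that a CB-generated mapping class group of a stable surface either is hyperbolic or has infinite coarse rank, and that the unbounded hyperbolic groups come from broom, brush and tripod surfaces.
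\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type without boundary, and let $\Map(\Sigma)$ be its mapping class group. We assume throughout that $\Sigma$ is \emph{stable} and that $\Map(\Sigma)$ is \emph{CB-generated}, so that the group has a well-defined quasi-isometry type (see Section~\ref{sub:standing}). We give a new proof of the main theorem of \cite{BV}.

\begin{theorem}[Bar-Natan--Verberne]\label{thm:main}
Let $\Sigma$ be a stable surface whose mapping class group is CB-generated. Then $\Map(\Sigma)$ is either hyperbolic or of infinite coarse rank. If it is hyperbolic but not coarsely bounded, then $\Sigma$ is a broom, a brush or a tripod surface.
\end{theorem}

The proof sorts surfaces as follows. Model surfaces are defined by explicit conditions on their ends in Definition~\ref{def:model}.

\begin{center}
\small
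\begin{tabular}{lll}
\hline
$\Sigma$ & $\Map(\Sigma)$ & Proof\\
\hline
genus $0$ or $\infty$, one type of maximal end & coarsely bounded & \cite[Proposition 3.1]{MR}\\
model surface of tube shape & coarsely bounded & Proposition~\ref{prop:tube}\\
model surface of broom, brush or tripod shape & hyperbolic & Propositions~\ref{prop:hyp} and \ref{prop:qi}\\
any other surface & infinite coarse rank & Proposition~\ref{prop:classify}\\
\hline
\end{tabular}
\end{center}

The dichotomy is Conjecture B of Bar-Natan--Qing--Rafi \cite{BNQR}; the history of the question is told in \cite{BV}.

\subsection{Prior results}
Working in the framework of Rosendal \cite{Ros}, Mann and Rafi \cite{MR} determined which mapping class groups of tame surfaces are coarsely bounded and which are CB-generated. Schaffer-Cohen \cite{SC} found the first unbounded hyperbolic example: the group of the plane minus a Cantor set is quasi-isometric to the hyperbolic loop graph of Bavard \cite{Bav}. Other hyperbolic graphs of arcs between ends were studied in \cite{FGM,BVarc}, using the unicorn paths of Hensel--Przytycki--Webb \cite{HPW}. Kopreski and Shaji \cite{KS} built arc and curve models for all CB-generated big mapping class groups.

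In the other direction, Grant--Rafi--Verberne \cite{GRV} obtained quasi-flats of every dimension from an essential shift. Bar-Natan--Qing--Rafi \cite{BNQR} obtained them from twists about non-peripheral curves whenever their end complexity $\zeta$ is at least $4$.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{BV}, which builds on these papers and settles the case $\zeta=3$. It shows that an auxiliary arc and loop graph is hyperbolic, and transfers this to a graph of nondisplaceable pairs of pants by a second use of the Guessing Geodesics Lemma. It then compares that graph with the group through a list of mapping classes for each of the three surfaces. A further invariant $\xi$ sorts the surfaces that remain.

\subsection{Overview}
We keep from \cite{BV} the idea of using pairs of pants as vertices, but we change the edges. Two pairs of pants are adjacent when a single ray crosses each of them once. This removes the analysis of intersection patterns and the auxiliary graph. One surgery on rays and one use of the Guessing Geodesics Lemma prove hyperbolicity for brooms, brushes and tripods together. The surgery follows a ray until it first helps to separate a certain set of ends. This stopping rule replaces the shortcut loops of \cite{BV}, and is similar in spirit to Rasmussen's selection of bicorns \cite{Ras}.

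The new edges also shorten the comparison with the group. Two adjacent pairs of pants have a common neighbor that reaches far out along the ray, and this neighbor sits in one of only two positions up to homeomorphism. Here we combine the localization of \cite{BV} with the absorption of ends used in \cite{MR,SC,BV}.

For infinite coarse rank we use the length functions of \cite{MR,BNQR} for twists and of \cite{GRV} for shifts, with proofs included. A short argument about pairs of ends shows that one of them applies to every remaining surface. It needs neither $\zeta$, $\xi$ nor anchor surfaces.

We use no result of \cite{BV} or \cite{BNQR}, no rank estimate from \cite{GRV}, and not the classification of CB-generated groups in \cite{MR}. The results we do quote are stated where they are needed.

\subsection{Outline of paper}
Section~\ref{sec:surfaces} describes the surfaces and their ends. Section~\ref{sec:graph} introduces the pants graph, Section~\ref{sec:hyp} proves that it is hyperbolic, and Section~\ref{sec:qi} proves that it is quasi-isometric to the group. Section~\ref{sec:rank} treats all other surfaces and finishes the proof.

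\section{Broom, Brush, and Tripod Surfaces}\label{sec:surfaces}

This section fixes terminology, defines the surfaces in Theorem~\ref{thm:main}, and proves two lemmas about their ends.

\subsection{Standing properties}\label{sub:standing}

A subset $B$ of a Polish group is \emph{coarsely bounded}, or CB, if it has finite diameter in every compatible left-invariant metric. By Rosendal \cite{Ros}, this holds if and only if
\begin{equation}\label{eq:cb}
\text{for every identity neighborhood $V$ there are a finite set $F$ and $n\ge1$ with } B\subset (FV)^n .
\end{equation}
Finite unions and products of CB sets are CB. A Polish group generated by a CB set has a CB identity neighborhood \cite{Ros}. We give it the word length $|\cdot|$ of a symmetric CB generating set containing such a neighborhood. All these word metrics are quasi-isometric, and their bounded sets are the CB sets.

By a \emph{length function} we mean a nonnegative subadditive function $\ell$ that is bounded near the identity. By \eqref{eq:cb} it satisfies $\ell(g)\le c|g|+c$ for some $c$. A group has \emph{infinite coarse rank} if $\ZZ^k$ embeds quasi-isometrically in it for every $k$. Such a group is not hyperbolic.

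Let $E$ be the space of ends of $\Sigma$. Neighborhoods in $E$ are clopen, and homeomorphisms between subsets of $E$ must preserve the non-planar ends. A neighborhood of $x$ is \emph{stable} if it is homeomorphic, fixing $x$, to every smaller neighborhood of $x$. The surface is \emph{stable} if every end has a stable neighborhood. Two ends are \emph{equivalent} if they lie in the same $\Map(\Sigma)$-orbit, and $y\preceq x$ means that $x$ is in the closure of the orbit of $y$. For a stable surface this is a partial order on equivalence classes, and each maximal class is finite or a Cantor set \cite[Proposition 4.7 and Lemma 4.17]{MR}. Every point of a stable neighborhood of $x$ is $\preceq x$. By compactness there are finitely many maximal classes, and every end lies below one of them.

An end in a finite maximal class is an \emph{isolated maximal end}. Let $G\le\Map(\Sigma)$ be the subgroup fixing each of these. It is open, normal and of finite index. Rewriting words with a finite transversal shows that $G$ is CB-generated and that its inclusion is a quasi-isometry; see \cite[Theorem 1.2]{GRV}. We work with $G$ from now on.

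A \emph{type} is a $G$-orbit of ends. Two equivalent ends can be exchanged without moving any end outside small neighborhoods of them. Hence a type is either a single isolated maximal end or an infinite equivalence class. When $\Sigma$ has infinite genus, we count \emph{handles} as one more infinite type. A subsurface contains as many handles as its genus, and handles accumulate at the non-planar ends. The accumulation set of an infinite type is nonempty, closed and $G$-invariant. So if it contains an end, it contains the type of that end and all ends strictly above it. In particular, it contains a maximal end.

A \emph{region} is one of the two closed sides of a separating simple closed curve. We say that a region contains its ends, and write $R\cap Z$ for the set of ends of $R$ in $Z\subset E$. Every clopen subset of $E$ is the end set of a region, and finitely many disjoint regions can be joined by bands into one. If two regions have the same genus, every homeomorphism of their end sets is induced by an orientation-preserving homeomorphism of the regions \cite{Ric}.

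Finally, take a strip with a bi-infinite sequence of homeomorphic regions attached along disks. Embed it properly in $\Sigma$, with the two ends of the strip going to distinct ends of $\Sigma$. The associated \emph{shift} moves each attached region to the next and is the identity outside the strip. A shift is \emph{essential} if the cyclic group it generates is not CB.

\subsection{Broom, brush, tripod, and model surfaces}

\begin{definition}[\cite{BV}]\label{def:bbt}
Suppose that $\Sigma$ has no essential shift, and that either $\Sigma$ is planar or all its maximal ends are non-planar. Then $\Sigma$ is
\begin{itemize}
\item a \emph{broom} if its maximal ends are one isolated end and one Cantor class, and every non-maximal class accumulates at every maximal end;
\item a \emph{brush} if it has exactly two maximal ends $p$ and $q$, every class accumulating at $p$ accumulates at $q$, and exactly one class accumulates at $q$ but not at $p$;
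\item a \emph{tripod} if it has exactly three maximal ends and they are equivalent.
\end{itemize}
\end{definition}

We require the Cantor set of a broom to be a single class, which can only strengthen Theorem~\ref{thm:main}. Our arguments use the following common description.

\begin{definition}\label{def:model}
Suppose that $\Sigma$ has genus zero or infinite. Let $p$ be an isolated maximal end, and let $X\subset E\ssm\{p\}$ contain all other maximal ends and have one of four \emph{shapes}:
\begin{itemize}
\item \emph{tube}: $X$ is one isolated maximal end;
\item \emph{tripod}: $X$ consists of two isolated maximal ends;
\item \emph{broom}: $X$ is a maximal type and a Cantor set;
\item \emph{brush}: $X=\{q\}\cup C$ is a Cantor set, where $q$ is an isolated maximal end and $C$ is a type.
\end{itemize}
Put $Z=\{p\}\cup X$. The types outside $Z$, including handles if the genus is infinite, are called \emph{filler}. We call $\Sigma$ a \emph{model surface} if
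\begin{enumerate}
\item[(F1)] every filler type accumulates at every maximal end, and
\item[(F2)] every filler type accumulates at some end outside $Z$.
\end{enumerate}
\end{definition}

The set $X$ is closed and $G$-invariant. Put $X^\circ=C$ for the brush shape and $X^\circ=X$ otherwise, so that $X^\circ$ is dense in $X$.

\subsection{Endspace structure}

The \emph{content} of a region is the set of types that occur in it. A region is \emph{saturated} if every infinite type in its content accumulates at one of its ends. The next lemma is a form of \cite[Lemma 4.18]{MR}.

\begin{lemma}\label{lem:content}
Suppose that $\Sigma$ has genus zero or infinite. Two saturated regions with the same content are related by an orientation-preserving homeomorphism that fixes their isolated maximal ends.
\end{lemma}

\begin{proof}
Both regions are planar or both have infinite genus, so we need only compare their end sets $U$ and $U'$. By symmetry it suffices to show that $U\cup U'\cong U$.

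Cut $U'\ssm U$ into finitely many clopen sets, each inside a stable neighborhood of an end of $U'\ssm U$. We absorb these sets one at a time. Let $J$ be one of them, inside a stable neighborhood of $y\in U'\ssm U$. The contents agree, so $y$ is not an isolated maximal end, and its type accumulates at some $x\in U$. By stability, $U$ contains disjoint clopen copies $J_1,J_2,\dots$ of $J$ converging to $x$. Send $J$ to $J_1$ and each $J_n$ to $J_{n+1}$, and fix all other points. This is a homeomorphism $U\cup J\to U$ that moves no isolated maximal end.
\end{proof}

Now let $\Sigma$ be a model surface. A region is \emph{centered at} $x\in Z$ if it contains $x$, contains no isolated maximal end other than $x$, and every infinite type occurring in it accumulates at $x$. Such a region is saturated, and its content depends only on the type of $x$. The following facts come from stability, (F1), and the absence of isolated points in the infinite types within $Z$.
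\begin{itemize}
\item Every sufficiently small region around $x\in Z$ is centered at $x$.
\item A region containing a maximal end is saturated. Its content consists of all filler types and the types of its ends in $Z$.
\item A region $R$ with $R\cap Z=\{p\}$ is centered at $p$. A region that misses $p$ and contains a maximal end of $X$ (only one, for the tripod shape) is centered at that end.
\end{itemize}

The second lemma plays the role of \cite[Lemma 6.10]{MR}. We deduce it directly from \eqref{eq:cb}.

\begin{lemma}\label{lem:layer}
Let $x$ be a maximal end of a model surface and $R$ a region with $R\cap Z=\{x\}$. Let $R'$ be a sufficiently small region around $x$. Then cutting $R\ssm R'$ along an arc between its two boundary curves gives a saturated region whose content is the set of all filler types.
\end{lemma}

\begin{proof}
Choose a clopen set $A\subset E$ with $A\cap Z=\{p\}$. Its stabilizer is open, so by \eqref{eq:cb} it generates $G$ together with a finite symmetric set $F$. The set $U=\bigcup_{f\in F}(A\sd fA)$ is clopen and misses $Z$. Since
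\[
A\sd ghA\subset (A\sd gA)\cup g(A\sd hA),
\]
every set $A\sd gA$ lies in $G\cdot U$. By (F1), each filler type of ends has a point $y\in A$ and a point $gy\notin A$. So it meets $A\sd gA$, and hence it meets $U$.

Cover $U$ by stable neighborhoods of finitely many ends $y_1,\dots,y_n\in U$. Every end outside $Z$ is then $\preceq y_i$ for some $i$. By (F2), every filler type accumulates at some $y_i$. By (F1), once $R'$ is small, $R\ssm R'$ contains an end of the type of each $y_i$.
\end{proof}

\section{The central pants graph}\label{sec:graph}

In this section and the next, $\Sigma$ is a model surface of broom, brush or tripod shape. We define the graph and give a criterion for two rays to determine nearby vertices.

\subsection{Pairs of pants and rays}

\begin{definition}
A pair of pants $P\subset\Sigma$ is \emph{central} if its complement consists of three regions centered at points of $Z$, one of them at $p$. A \emph{ray} is a properly embedded piecewise smooth line from $p$ to a point of $X^\circ$, called its \emph{endpoint}. A ray \emph{fits} $P$ if it meets $\partial P$ in exactly two points.
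\end{definition}

The region at $p$ misses $X$, and the other two split $X$ into nonempty parts. For the brush shape, one of those two is centered at $q$ and the other at a point of $C$. The three contents therefore do not depend on $P$, and by Lemma~\ref{lem:content}, $G$ acts transitively on central pairs of pants.

Each end of a ray $r$ lies in arbitrarily small regions whose boundary $r$ crosses exactly once. Suppose that $r$ crosses once the boundaries of disjoint regions $D$ and $D'$, where $D\cap Z=\{p\}$, and $D'$ is centered at the endpoint of $r$ and does not contain all of $X$. Thicken the union of $\partial D$, $\partial D'$ and the segment of $r$ between them. The result is a pair of pants
\[
P(D,r,D')
\]
that $r$ fits. It is central, because its third region contains a maximal end of $X$ and is centered there. Thus every ray fits some central pair of pants. Conversely, every central pair of pants is fitted by some ray.

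\begin{definition}
The \emph{central pants graph} $\calP$ has a vertex for each isotopy class of central pairs of pants. For a ray $r$, let $\calP(r)$ be the set of vertices that have a representative which $r$ fits. Two distinct vertices are adjacent if they lie in a common set $\calP(r)$. Rays $r$ and $r'$ are \emph{close} if some vertex of $\calP(r)$ is equal or adjacent to some vertex of $\calP(r')$.
\end{definition}

\subsection{Adjacency in the central pants graph}

Write $r[p,s]$ and $r[s,\infty)$ for the initial and terminal segments of a ray at a point $s$. A \emph{stem} is a union of two initial segments of rays that meet in finitely many points. A stem \emph{separates $X$} if two points of $X$ are ends of different components of its complement. A ray \emph{leaves} a stem $A$ if it consists of an initial segment contained in $A$, followed by a \emph{tail} that meets $A$ only in its first point.

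\begin{lemma}\label{lem:close}
Let $A$ be a stem that does not separate $X$, and let $r$ and $r'$ be rays that leave $A$. Then $r$ and $r'$ are close in each of the following cases.
\begin{enumerate}
\item[(a)] The tails are disjoint and the endpoints are different. In this case $\calP(r)\cap\calP(r')\ne\emptyset$.
\item[(b)] Some $w\in X^\circ$, not an endpoint of $r$ or $r'$, can be joined to $A$ by a path avoiding both tails.
\item[(c)] The tails are disjoint, or they \emph{merge}: they are disjoint up to some point and coincide from there on.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover $X$ by finitely many small disjoint regions that miss $A$. Choose them so that each tail meets only one of them and crosses its boundary once, and the two tails meet different ones. These regions and the open tails lie in one component of $\Sigma\ssm A$. Join them by arcs in that component, in the pattern of a tree. Remove a short initial piece of each tail and thicken what remains. This gives a region that contains $X$ and misses $A$, and each ray crosses its boundary once.

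Let $D$ be the complementary region, so $D\cap Z=\{p\}$. Choose a small region $D'$ around the endpoint of $r'$ that misses $r$ and whose boundary $r'$ crosses once. Then both rays fit $P(D,r',D')$.

(b) We may take the path to be embedded and to meet $A$ only once. It is then the tail of a ray $r''$ that leaves $A$ and has endpoint $w$. Apply (a) to the pairs $r,r''$ and $r'',r'$. The two vertices obtained both lie in $\calP(r'')$.

(c) If the endpoints differ, the tails are disjoint and (a) applies. Otherwise choose another point $w\in X^\circ$. The union of the tails is a pair of disjoint half-lines or a one-ended tree, so it does not separate $\Sigma$. Hence (b) applies.
\end{proof}

\section{Hyperbolicity of the central pants graph}\label{sec:hyp}

We prove hyperbolicity by applying the following criterion to unicorn rays.

\begin{lemma}[Guessing Geodesics Lemma, {\cite[Proposition 3.1]{Bow}}]\label{lem:guess}
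Let $\Gamma$ be a connected graph and $h\ge0$. Suppose that each pair of vertices $P,Q$ lies in a connected subgraph $\calL(P,Q)$ such that
\begin{enumerate}
\item[(i)] $\calL(P,Q)$ is in the $h$-neighborhood of $\calL(P,R)\cup\calL(R,Q)$ for every vertex $R$, and
\item[(ii)] $\calL(P,Q)$ has diameter at most $h$ when $d(P,Q)\le1$.
\end{enumerate}
Then $\Gamma$ is $\delta$-hyperbolic, with $\delta$ depending only on $h$.
\end{lemma}

\subsection{Unicorn rays}

A finite family of smooth rays is \emph{generic} if any two meet transversally in finitely many points and there are no triple points. A ray fitting one or two given pairs of pants can be made generic with respect to a given generic family while still fitting them. To do this, reroute it near each of its ends to run parallel to a member of the family with that end, if there is one, and then perturb.

For a generic pair $\alpha,\beta$, let $U(\alpha,\beta)$ consist of $\alpha$, $\beta$, and the \emph{unicorn rays}
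\[
\alpha[p,s]\cup\beta[s,\infty),\qquad\text{where } \alpha[p,s]\cap\beta[s,\infty)=\{s\}.
\]
This is the construction of \cite{HPW}, with every ray directed away from $p$.

\begin{lemma}\label{lem:path}
The set $U(\alpha,\beta)$ can be listed as $\beta=r_0,r_1,\dots,r_{n+1}=\alpha$, with consecutive rays close.
\end{lemma}

\begin{proof}
Let $s_1$ be the first point of $\alpha$ on $\beta$. Let $s_{j+1}$ be the first point of $\alpha$ after $s_j$ that lies on $\beta[s_j,\infty)$. The resulting points $s_1,\dots,s_n$ give all the unicorn rays $r_1,\dots,r_n$.

For $j<n$, take $t\in\alpha$ just before $s_{j+1}$. For $j=n$, take $t\in\alpha$ beyond all points of $\alpha\cap\beta$. Let $A$ be the union of $\alpha[p,t]$ and an initial segment of $\beta$ that misses $\alpha$. This stem consists of two disjoint half-lines, so it does not separate $X$. The rays $r_j$ and $r_{j+1}$ leave $A$, and their tails merge or are disjoint. Apply Lemma~\ref{lem:close}(c).
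\end{proof}

\begin{lemma}\label{lem:slim}
Let $\alpha,\beta,\gamma$ be generic. Every $r\in U(\alpha,\beta)$ is close to a ray in $U(\alpha,\gamma)\cup U(\gamma,\beta)$.
\end{lemma}

\begin{proof}
We may assume that $r=a\cup b$, where $a=\alpha[p,s]$ and $b=\beta[s,\infty)$. Follow $\gamma$ from $p$ to the first point $u$ at which either $u\in b$, or the stem $a\cup\gamma[p,u]$ separates $X$. The second event can first happen only at a point of $a$, since adding an arc with a free end separates nothing.

Take $t\in\gamma$ just before $u$. If there is no such $u$, take $t$ beyond all points of $\gamma\cap(\alpha\cup\beta)$. The stem $A=a\cup\gamma[p,t]$ does not separate $X$, and $r$ leaves it with tail $b$.

\textbf{Case 1: there is no $u$.} Then $\gamma$ leaves $A$ with a tail disjoint from $b$. By Lemma~\ref{lem:close}(c), $r$ is close to $\gamma$.

\textbf{Case 2: $u\in b$.} The ray $\gamma[p,u]\cup\beta[u,\infty)$ lies in $U(\gamma,\beta)$. It leaves $A$ with a tail that merges with $b$, so Lemma~\ref{lem:close}(c) applies again.

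\textbf{Case 3: $u\in a$.} Now $B=a\cup\gamma[p,u]$ separates $X$. Let $u'$ be the last point of $\gamma$ on $a$. The ray
\[
r'=\alpha[p,u']\cup\gamma[u',\infty)\in U(\alpha,\gamma)
\]
leaves $A$, and the tails of $r$ and $r'$ meet $B$ only in their first points $s\ne u'$. If the tails run in different components of $\Sigma\ssm B$, then Lemma~\ref{lem:close}(a) applies. Otherwise some other component has an end $w\in X^\circ$. Within that component, join $w$ to a point of $B$ other than $s$ and $u'$. If that point is not in $A$, continue back along $\gamma$ to $t$. This path avoids both tails, so Lemma~\ref{lem:close}(b) applies.
\end{proof}

\subsection{Hyperbolicity}

\begin{proposition}\label{prop:hyp}
The graph $\calP$ is connected and $\delta$-hyperbolic, with $\delta$ independent of $\Sigma$.
\end{proposition}

\begin{proof}
Fix a complete hyperbolic metric in which $\Sigma$ is a union of geodesic pairs of pants. Represent each vertex by a pair of pants with geodesic cuffs, using a fixed short horocycle if $p$ is a puncture. If two vertices are adjacent, then some ray fits both of these representatives. Indeed, straightening a ray to a geodesic keeps its ends and minimizes its intersection with every closed geodesic.

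For vertices $P$ and $Q$, consider all generic pairs $\alpha,\beta$ that fit the chosen representatives of $P$ and $Q$ respectively. Let $\calL(P,Q)$ be the subgraph spanned by the sets $\calP(r)$, for all these pairs and all $r\in U(\alpha,\beta)\cup U(\beta,\alpha)$. Each $\calP(r)$ spans a complete graph. By Lemma~\ref{lem:path}, $\calL(P,Q)$ is connected and contains $P$ and $Q$. In particular $\calP$ is connected.

Given $\alpha$, $\beta$ and a third vertex $R$, choose $\gamma$ fitting the representative of $R$ so that $\alpha,\beta,\gamma$ are generic. Lemma~\ref{lem:slim} gives condition (i) of Lemma~\ref{lem:guess} with $h=2$.

If $d(P,Q)\le1$, choose instead $\gamma$ fitting the representatives of both $P$ and $Q$. A unicorn ray formed from two rays that fit the same pair of pants also fits it. By Lemma~\ref{lem:slim}, every $r\in U(\alpha,\beta)\cup U(\beta,\alpha)$ is therefore close to a ray that fits $P$ or $Q$. So $\calL(P,Q)$ lies within distance $3$ of $\{P,Q\}$, and condition (ii) holds with $h=7$.
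\end{proof}

\section{A quasi-isometry between the pants graph and the group}\label{sec:qi}

In this section $\Sigma$ is a model surface. We show that vertex stabilizers are coarsely bounded, and that finitely many double cosets account for all edges at a vertex.

\subsection{Coarsely bounded stabilizers}

\begin{lemma}\label{lem:push}
Let $R$ be a region centered at $x\in Z$. Suppose that the complementary region meets every type in $Z$, except $\{x\}$ when $x$ is an isolated maximal end. Then the mapping classes supported in $R$ form a CB subgroup of $G$.
\end{lemma}

\begin{proof}
Since $G$ has a CB identity neighborhood, there is a compact set $K$ such that the mapping classes supported off $K$ form a CB set. A small region $R'$ around $x$ misses $K$ and satisfies the hypotheses placed on $R$. The regions $R$ and $R'$ are saturated with the same content. So are their complementary regions, which contain maximal ends. Lemma~\ref{lem:content} gives $g\in G$ with $gR=R'$, and $g$ conjugates our subgroup into a CB set.
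\end{proof}

Lemma~\ref{lem:push} applies to the three complementary regions of a central pair of pants $P$. A mapping class that preserves each of these regions is a product of three classes, one supported in each. Such classes have finite index in the stabilizer of $P$. Hence \emph{the stabilizer of a vertex of $\calP$ is CB}.

\subsection{The quasi-isometry}

Suppose that the shape is not the tube. Let $r$ fit a central pair of pants $P$, and let $w$ be its endpoint. Call the complementary regions $D_0\ni p$, $D_1\ni w$ and $D_2$, and let $D_1$ be centered at $x$. Take regions $D\subset D_0$ around $p$ and $D'\subset D_1$ around $w$, whose boundaries $r$ crosses once.

\begin{lemma}\label{lem:deep}
If $D$ and $D'$ are sufficiently small, then the $G$-orbit of the pair $\bigl(P,\,P(D,r,D')\bigr)$ depends only on the type of $x$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along $\partial P$, $\partial D$, $\partial D'$ and the segment of $r$ between $\partial D$ and $\partial D'$. The pieces are an annulus and five regions: $D$, $D'$, $D_2$, a region $J_0$ coming from $D_0\ssm D$, and a region $J_1$ coming from $D_1\ssm D'$. They are always glued in the same pattern. By Lemma~\ref{lem:content}, it suffices to show that the five regions are saturated, with contents determined by the type of $x$.

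The regions $D$, $D'$ and $D_2$ are centered at ends whose types are determined by the type of $x$. Lemma~\ref{lem:layer} handles $J_0$, and also $J_1$ for the tripod shape. For the other two shapes, $D_1$ contains an end of the type of $x$ other than $w$. When $D'$ is small this end lies in $J_1$, and $J_1$ is centered at it.
\end{proof}

\begin{proposition}\label{prop:qi}
For a model surface of broom, brush or tripod shape, the orbit map $G\to\calP$, $g\mapsto gP$, is a quasi-isometry.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $P$. The end $x$ in Lemma~\ref{lem:deep} has at most two possible types. So the pairs in that lemma lie in the orbits of $(P,f_1P)$ and $(P,f_2P)$ for some fixed $f_1,f_2\in G$.

Suppose that $d(P,gP)\le1$, and let $r$ fit representatives of both vertices. Choose $D$ and $D'$ small enough for both. Then $P(D,r,D')$ equals $hf_iP$ and also $gh'f_jP$, for some $h,h'\in H$ and $i,j\in\{1,2\}$. Therefore
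\[
B=\{g\in G: d(P,gP)\le1\}\ \subset\ \bigcup_{i,j}Hf_iHf_j^{-1}H,
\]
and $B$ is CB.

We finish with the usual \v{S}varc--Milnor argument, as in \cite[Lemma 2.5]{SC}. The action is transitive on vertices, so a path of length $n$ from $P$ to $gP$ shows that $g\in B^{n+1}$. This bounds $|g|$ linearly in $d(P,gP)$. The reverse bound holds because $g\mapsto d(P,gP)$ is a length function.
\end{proof}

The same argument, with a curve in place of a pair of pants, treats the fourth shape.

\begin{proposition}\label{prop:tube}
For a model surface of tube shape, $G$ is CB.
\end{proposition}

\begin{proof}
Let $c$ be a curve separating the two maximal ends. Its stabilizer $H$ is CB by Lemma~\ref{lem:push}. Given $g\in G$, take a region $D$ around $p$ small enough for Lemma~\ref{lem:layer} to apply to the $p$-sides of both $c$ and $gc$. By Lemma~\ref{lem:content}, the pairs $(c,\partial D)$ and $(gc,\partial D)$ lie in one $G$-orbit, which does not depend on $g$. It contains a pair $(c,fc)$, since $c$ and $\partial D$ are in the same orbit by the same lemma. As above, $g\in HfHf^{-1}H$.
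\end{proof}

It remains to compare the two definitions of Section~\ref{sec:surfaces}.

\begin{lemma}\label{lem:names}
A model surface of broom, brush or tripod shape is respectively a broom, brush or tripod surface.
\end{lemma}

\begin{proof}
The conditions on genus and accumulation in Definition~\ref{def:bbt} follow from (F1) and the shape. For the tripod shape, choose nested regions shrinking to each maximal end, so that Lemma~\ref{lem:layer} applies to consecutive ones. By Lemma~\ref{lem:content}, the layers between consecutive regions have homeomorphic end sets. These homeomorphisms assemble to show that the three maximal ends have homeomorphic neighborhoods, so they are equivalent.

Now let $h$ be a shift, supported on a strip $\sigma$. An end in an attached region has an infinite orbit, so it is not an isolated maximal end. Hence $h\in G$, and $p$ lies in no attached region. If an attached region meets $X$, then both ends of the strip lie in $X$, and at least one lies in $X^\circ$. In every case, then, the closure of $\Sigma\ssm\sigma$ approaches $p$ and some point of $X^\circ$. This closure is connected, because a line joining distinct ends does not separate $\Sigma$. So it contains a ray $r$. The shift fixes $r$ and preserves the bounded set $\calP(r)$. By Proposition~\ref{prop:qi}, $\langle h\rangle$ is CB, and $h$ is not essential.
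\end{proof}

\section{Infinite Coarse Rank}\label{sec:rank}

We now allow $\Sigma$ to be any stable surface with CB-generated mapping class group. We describe two sources of quasi-flats, and show that one of them is present in every case not yet accounted for.

\subsection{Twists}

Following \cite{BNQR}, a curve $c$ is \emph{non-peripheral} if there is a compact subsurface $K$ such that no curve in $G\cdot c$ can be isotoped off $K$. The next result is \cite[Proposition 3.16]{BNQR}; the length function in the proof is modeled on \cite[Section 2]{MR}.

\begin{proposition}\label{prop:twist}
The twists about $k$ disjoint, pairwise non-isotopic, non-peripheral curves $c_1,\dots,c_k$ generate a quasi-isometrically embedded $\ZZ^k$ in $G$.
\end{proposition}

\begin{proof}
Let $\calC$ be the union of the orbits of the $c_i$. Choose a finite set $\mu$ of curves filling a large compact subsurface, so that every $c\in\calC$ crosses $\mu$. Let $d_c(\mu,\nu)$ be the diameter of the projection of $\mu\cup\nu$ to the arc graph of the annular cover of $c$. We use the standard properties of this projection \cite[Section 2.4]{MM}. It is natural under mapping classes and satisfies the triangle inequality. Moreover, for $T=\prod_i T_{c_i}^{n_i}$ we have $d_{c_i}(\mu,T\mu)\ge|n_i|-M$, with $M$ independent of the exponents. Put
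\[
\ell(g)=\sup_{c\in\calC}d_c(\mu,g\mu).
\]

This supremum is finite. To see this, fix a hyperbolic metric. It suffices to bound, independently of $c$, the number of times a lift of a fixed simple closed geodesic $a$ winds around the annular cover of $c$. Let $\varepsilon$ be the width of a collar of $a$. Any $c$ crossing $a$ has length at least $\varepsilon$. Suppose that a lift of $a$ to the hyperbolic plane projects onto $n$ periods of a lift of $c$. Then this lift and its translate by one period project onto a common segment of length at least $(n-1)\varepsilon$. For large $n$ they come within distance less than $\varepsilon$ of each other, which the collar forbids.

The function $\ell$ is subadditive because $\calC$ is invariant, and it is constant on the open stabilizer of $\mu$. So it is a length function, and $\ell(T)\ge\max_i|n_i|-M$. This bounds $|T|$ linearly from below. The upper bound is the triangle inequality.
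\end{proof}

\begin{corollary}\label{cor:genus}
If $\Sigma$ has finite positive genus, then $G$ has infinite coarse rank.
\end{corollary}

\begin{proof}
A nonseparating curve cannot be moved off a compact subsurface whose complementary components are planar regions, so it is non-peripheral. Cut $\Sigma$ along one such curve. There are infinitely many ends, so we can find any number of disjoint curves separating the two new boundary circles, with ends in every complementary piece. In $\Sigma$ these curves are nonseparating and pairwise non-isotopic.
\end{proof}

Assume from now on that the genus is zero or infinite. A \emph{mismatch} is a pair $(m,y)$ consisting of a maximal end $m$ and an end or handle $y$ of another type, such that the type of $y$ does not accumulate at $m$. For example, two maximal ends of different types form a mismatch. Call a region \emph{large} if it contains a mismatch, or if its complement contains only finitely many members of some infinite type.

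\begin{lemma}\label{lem:large}
A separating curve with two large sides is non-peripheral.
\end{lemma}

\begin{proof}
Suppose that the curve is not non-peripheral. Exhaust $\Sigma$ by connected compact subsurfaces $K_n$ whose complementary components are regions. For each $n$, some image of the curve lies in a component $N_n$ of $\Sigma\ssm K_n$, and then so does one of its sides. After passing to a subsequence, there are a side $D$ and elements $g_n\in G$ with $g_nD\subset N_n$, where the $N_n$ converge to an end $x$.

Suppose that $D$ contains a mismatch $(m,y)$. Then $x$ lies in the type of $m$, which is closed. It also lies in the closure of the type of $y$, or is non-planar if $y$ is a handle. By invariance the same holds for $m$ in place of $x$, a contradiction. Also, the number of members of any infinite type outside $N_n$ tends to infinity. So the complement of $D$ contains infinitely many members of every infinite type. Thus $D$ is not large.
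\end{proof}

\begin{corollary}\label{cor:mismatch}
The group $G$ has infinite coarse rank in each of the following cases.
\begin{enumerate}
\item[(A)] There are two disjoint mismatches.
\item[(B)] There are a mismatch $(m,y)$, with $y$ of infinite type, and an infinite type $\tau$ that accumulates neither at $m$ nor at $y$. (No type accumulates at a handle.)
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $k$ and a mismatch $(m,y)$ as in the hypothesis. Choose $k$ further ends or handles $y_1,\dots,y_k$. In case (A), choose them outside both mismatches; this is possible because $\Sigma$ has infinite type. In case (B), choose them of the type of $y$.

Take small disjoint regions around $m,y,y_1,\dots,y_k$. Join them by bands into nested regions $D_1\subset\dots\subset D_k$, where $D_j$ uses those around $m,y,y_1,\dots,y_j$. Each $D_j$ contains a mismatch. In case (A), the complement of $D_j$ contains the second mismatch. In case (B), $D_j$ contains only finitely many members of $\tau$. So both sides of $\partial D_j$ are large. These $k$ curves are disjoint and pairwise non-isotopic, and Lemma~\ref{lem:large} and Proposition~\ref{prop:twist} apply.
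\end{proof}

\subsection{Shifts}

The length function in the next proof is that of \cite{GRV}. We evaluate it on commuting shifts.

\begin{proposition}\label{prop:shift}
Suppose that $\Sigma$ satisfies Definition~\ref{def:model} except that \textup{(F2)} fails. Then for every $k$ there are $k$ commuting shifts that generate a quasi-isometrically embedded $\ZZ^k$ in $G$.
\end{proposition}

\begin{proof}
Let $\tau$ be a filler type that accumulates only in $Z$. If $\tau$ is a type of ends, let $V$ be the rational vector space with basis $\tau$. If it is the type of handles, let $V$ be $H_1(\Sigma;\QQ)$ modulo the classes of separating curves. A region $R$ spans a subspace $V(R)$, through its ends of type $\tau$ or through its homology. This subspace is nonzero if $\tau$ occurs in $R$, and disjoint regions span independent subspaces.

Fix a region $D$ with $D\cap Z=\{p\}$, and put
\[
\ell(g)=\dim\frac{V(D)+V(gD)}{V(D)\cap V(gD)} .
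\]
The regions $D$ and $gD$ contain a common region around $p$, and outside it each has only finitely many members of $\tau$. So $\ell(g)$ is finite. The formula defines a $G$-invariant metric on the subspaces $V(gD)$, and $\ell$ vanishes on the open stabilizer of $D$. Hence $\ell$ is a length function.

Let $v\in X$ be maximal. By (F1) there are disjoint curves $c_j$, $j\in\ZZ$, that separate $p$ from $v$, with $c_0=\partial D$ and with at least $k$ members of $\tau$ between consecutive curves. Choose them to converge to $p$ as $j\to-\infty$ and to $v$ as $j\to+\infty$. Between $c_{j-1}$ and $c_j$, choose disjoint small regions $B_{1,j},\dots,B_{k,j}$ around members of $\tau$. By stability we can take all the $B_{i,j}$ homeomorphic.

Working one layer at a time, build $k$ disjoint strips from $p$ to $v$, with the regions $B_{i,j}$ attached in order to the $i$th strip. The associated shifts $h_1,\dots,h_k$ commute and lie in $G$. Let $g=\prod_i h_i^{n_i}$. Then $B_{i,j}$ lies in $D$ if $j\le0$ and outside $D$ otherwise. Likewise it lies in $gD$ if $j\le n_i$ and outside $gD$ otherwise. Therefore $\ell(g)\ge\sum_i|n_i|$, and we conclude as in Proposition~\ref{prop:twist}.
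\end{proof}

\subsection{The remaining surfaces}

\begin{proposition}\label{prop:classify}
Suppose that $G$ does not have infinite coarse rank. Then $\Sigma$ has genus zero or infinite, and either it has only one type of maximal end or it is a model surface.
\end{proposition}

\begin{proof}
The claim about genus is Corollary~\ref{cor:genus}. Suppose that there are at least two maximal types. Neither (A) nor (B) of Corollary~\ref{cor:mismatch} holds. Since (A) fails, the maximal ends are two or three isolated ends, or one isolated end and one Cantor type. In every other case, four maximal ends would form two disjoint mismatches.

Call a non-maximal type, possibly the type of handles, \emph{exceptional} if it fails to accumulate at some maximal end. If there is no exceptional type, let $p$ be an isolated maximal end and let $X$ be the set of all other maximal ends. Then $X$ has tube, tripod or broom shape, and (F1) holds.

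Otherwise let $C$ be an exceptional type that does not accumulate at a maximal end $p$, and let $y\in C$. The pair $(p,y)$ is a mismatch. Since (B) fails,
\begin{equation}\label{eq:star}
\text{every infinite type that does not accumulate at $p$ accumulates at $y$.}
\end{equation}
Applied to $C$ itself, this shows that $C$ is a type of ends without isolated points.

A maximal Cantor type does not accumulate at $y$, so by \eqref{eq:star} it would contain $p$. A second point of it and a second point of $C$ would then form a mismatch disjoint from $(p,y)$. So all maximal ends are isolated. Since no mismatch is disjoint from $(p,y)$, there is just one maximal end $q\neq p$, and every infinite type accumulates at $q$.

Any exceptional type $C'$ therefore fails to accumulate at $p$. By \eqref{eq:star}, applied also with $C'$ in the role of $C$, the types $C$ and $C'$ accumulate at each other. Hence $C'=C$. An end in the closure of $C$ is not $p$, and its type does not accumulate at $p$, so it is $q$ or lies in $C$. Thus $X=\{q\}\cup C$ is a Cantor set. It has brush shape, and (F1) holds.

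In both cases, Proposition~\ref{prop:shift} gives (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $G$ is quasi-isometric to $\Map(\Sigma)$. Suppose that it does not have infinite coarse rank, and apply Proposition~\ref{prop:classify}.

Suppose first that there is one type of maximal end. Every infinite type then accumulates at every maximal end. By Lemma~\ref{lem:content}, every clopen set containing a maximal end is homeomorphic to $E$. So $E$ is \emph{self-similar}: in each finite clopen partition of $E$, some part contains a clopen copy of $E$. A surface of genus zero or infinite with self-similar end space has CB mapping class group \cite[Proposition 3.1]{MR}.

If $\Sigma$ is a model surface of tube shape, then $\Map(\Sigma)$ is CB by Proposition~\ref{prop:tube}. In these two cases the group is bounded, and so it is hyperbolic.

Otherwise $\Sigma$ is a model surface of broom, brush or tripod shape. Then $\Map(\Sigma)$ is hyperbolic by Propositions~\ref{prop:hyp} and~\ref{prop:qi}, and $\Sigma$ is a broom, brush or tripod surface by Lemma~\ref{lem:names}. A hyperbolic group does not have infinite coarse rank, so both assertions follow.
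\end{proof}

\begin{remark}
The same tools give the converse, also shown in \cite{BV}: the group of a broom, brush or tripod surface is hyperbolic and not CB.

For a brush, let $C$ be the class that accumulates at $q$ but not at $p$. Its closure is $C\cup\{q\}$, as in the proof of Proposition~\ref{prop:classify}. If $C$ were discrete, the boundary of every small region around $q$ would have two large sides. By Proposition~\ref{prop:twist}, every identity neighborhood would then contain a twist generating an unbounded subgroup. This is impossible, since some open subgroup is CB. So in all three cases $\Sigma$ has the corresponding shape and satisfies (F1). It satisfies (F2) because the shifts of Proposition~\ref{prop:shift} are essential. Hence the group is hyperbolic.

Two complementary regions of a central pair of pants together contain either $p$ and a point of $X$, or all of $X$. No single such region does. So any two central pairs of pants intersect, and a surface with a nondisplaceable finite-type subsurface does not have CB mapping class group \cite[Theorem 1.9]{MR}.
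\end{remark}

\end{document}
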